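\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ambig}{\mathrm{ambig}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\val}{\mathrm{val}}

\title{Ambiguity and Grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hromkovi\v c and Schnitger showed that lowering the degree of polynomial
ambiguity of a nondeterministic finite automaton (NFA) can require
exponential size. We show that this hierarchy survives if the NFA may be
replaced by an arbitrary context-free grammar or pushdown automaton. For all
$k,r$ we construct an NFA with $O(kr^8\log r)$ states and ambiguity $O(n^k)$
such that every equivalent grammar in Chomsky normal form with at most $2^r$
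nonterminals has ambiguity $\Omega(n^k/\log^{3k}n)$. Over the binary
alphabet we obtain an NFA with $O(kr^9)$ states and ambiguity $O(n^k)$ such
that every equivalent grammar with ambiguity $O(n^{k-\varepsilon})$ has size
at least $2^{\Omega(r)}/\poly(k/\varepsilon)$.
\end{abstract}

\section{Introduction}

For a context-free grammar $G$ let $\ambig_G(w)$ be the number of parse
trees of the string $w$. We call
$$\ambig_G(n)=\max\{\ambig_G(w): |w|\le n\}$$
the ambiguity of $G$. For an NFA or a pushdown automaton we count accepting
computations instead. The size of a grammar is the total length of its
rules. The ambiguity of an NFA can grow in only a few ways.

\begin{fact}[\cite{WS}]\label{gap}
The ambiguity of an NFA with a nonempty language is either exponential or
$\Theta(n^j)$ for an integer $j\ge0$.
\end{fact}

Grammars have no such gaps. For instance, their ambiguity can be logarithmic
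\cite{Wi}.

What does it cost to lower the ambiguity? For NFA's this question goes back
to Ravikumar and Ibarra \cite{RI}, and Leung \cite{Le} separated exponential
from polynomial ambiguity. Hromkovi\v c and Schnitger \cite{HS} separated
all polynomial degrees. Their languages have NFA's with $k\cdot\poly(r)$
states and ambiguity $O(n^k)$, whereas NFA's with ambiguity $o(n^k)$, or
equivalently $O(n^{k-1})$, need $2^{\Omega((r/k^2)^{1/3})}$ states. See
\cite{SSS} for a recent survey.

A grammar for a regular language can be exponentially smaller than any NFA,
and so one may hope to lower the degree cheaply with the help of a stack.
The lower bounds for grammars known to us do not exclude this. The
nonrecursive trade-offs of Herzog \cite{He} concern constant ambiguity and
start from pushdown automata. Mengel and Vinall-Smeeth \cite{MV} prove an
exponential gap between NFA's and \emph{unambiguous} grammars, but their
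languages are finite and hence their NFA's have bounded ambiguity.

We show that a stack does not avoid the blow-up. As in \cite{HS}, the input
is divided into blocks and is accepted iff at least $k$ blocks are good. Our
blocks, however, have unbounded length. Let $r\ge2$ and set
$$d=5r,\qquad b=4d^3,\qquad \Gamma=\mathbb F_2^b .$$
The alphabet is $\Gamma\cup\{\$,\#\}$. A \emph{round} is a string of vectors
followed by $\$$, and its \emph{value} is the sum of these vectors. A
\emph{block} consists of a sequence of rounds, a string of vectors which is
ignored, and the letter $\#$. In Section~\ref{test} we construct a set
$U\subseteq\Gamma^R$ with $R=O(b)$, called the \emph{test}. A block is
\emph{good} iff the sequence of its values belongs to $U^+$. Define
$$L_{r,k}=\{w : w \mbox{ has at least $k$ good blocks}\},$$
where $w$ is cut after every $\#$ and the part after the last $\#$ is
ignored.

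\begin{theorem}\label{main}
For all $k\ge1$ and $r\ge2$ the language $L_{r,k}$ has an NFA with
$O(kr^8\log r)$ states and ambiguity $O(n^k)$. Every grammar for $L_{r,k}$
in Chomsky normal form with at most $2^r$ nonterminals has ambiguity
$\Omega(n^k/\log^{3k}n)$.
\end{theorem}

An NFA with $m$ states yields a grammar in Chomsky normal form with $O(m^2)$
nonterminals and no larger ambiguity. By Fact~\ref{gap}, NFA's for $L_{r,k}$
with ambiguity $o(n^k)$ therefore need $\Omega(2^{r/2})$ states. Thus
Theorem~\ref{main} contains the separation of \cite{HS}, with a bound that
does not deteriorate with $k$. The triple construction likewise gives the
bound $2^{\Omega(r)}$ for the number of states and stack symbols of a
pushdown automaton with ambiguity $o(n^k/\log^{3k}n)$ which pushes at most
two symbols per move.

As in \cite{HS}, the alphabet of Theorem~\ref{main} is exponentially large.
A small alphabet requires more work, since a grammar can compare distant
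parts of its input while it reads the encoding of a letter.

\begin{theorem}\label{binary}
For all $k\ge1$ and $r\ge2$ there is a language over $\{0,1\}$ which has an
NFA with $O(kr^9)$ states and ambiguity $O(n^k)$, such that for every
$0<\varepsilon\le1$ any context-free grammar for it with ambiguity
$O(n^{k-\varepsilon})$ has size at least
$2^{\Omega(r)}/\poly(k/\varepsilon)$.
\end{theorem}

The case $\varepsilon=1$ separates degree $k$ from degree $k-1$. Two
questions remain open. We do not know whether the lower bounds extend to all
grammars with ambiguity $o(n^k)$. Also, for fixed $k$ and an NFA with $m$
states, Theorem~\ref{main} gives $2^{m^{1/8-o(1)}}$, whereas determinization
gives the upper bound $2^{O(m)}$.

\section{A Proof Sketch}

We count parse trees instead of pumping them. Suppose that the form of the
input is fixed and only the values $z_1,\dots,z_m$ of its rounds vary. In
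Section~\ref{products} we show that the number of parse trees of a small
grammar is a sum of products $g_1(z_1)\cdots g_m(z_m)$ in which each factor
controls only about $d$ coordinates of its argument. The test $U$ can be
checked unambiguously and rejects the zero sequence, but no such product can
certify this rejection: if the product is positive at zero, then it is
positive somewhere on $U$.

In Section~\ref{hierarchy} we amplify this weak property. We construct a
signed measure $\omega=\omega_+-\omega_-$ on blocks of length $O(\log^3M)$
which is nonnegative on all products. Its negative part $\omega_-$ is a
probability distribution on blocks which are not good. Its positive part
has mass $1+O(1/M)$ and gives constant mass to good blocks. Now draw $M$
blocks from $\omega_+=\omega_-+\omega$ and expand. All terms are
nonnegative, and each of the $\binom Mk$ terms with $k$ factors $\omega$
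contributes a constant. Hence some input has $\Omega(M^k)$ parse trees.

Over a small alphabet we encode each value by a long random string
(Section~\ref{small}). A parse tree may match this string against any other
part of the input. We therefore generate the input by a source with little
memory and some noise. In Section~\ref{exchange} we show that a parse tree
then almost surely has, in every round of interest, a piece which can be
exchanged without harming the rest. This restores the product structure.

Several tools are borrowed. Unambiguous formulas with hard zero inputs were
applied to automata in \cite{GKY}. Lemma~\ref{dense} is a simple form of the
density-restoring argument of \cite{GLMWZ}. Signed measures which are
nonnegative on conjunctions appear in \cite{GJ}, and the interpolation nodes
in Lemma~\ref{measure} are those of \v Spalek \cite{Sp}.

\section{The Test}\label{test}

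We write $z[a]$ for the $a$th coordinate of $z\in\Gamma$. The density of
$S\subseteq\Gamma$ is $|S|/2^b$.

\begin{definition}
A set $S\subseteq\Gamma$ is \textbf{flexible} iff $0\in S$ and there is a set
$D$ of $d$ \emph{blocked} coordinates such that for all $a\notin D$ and
$a'\ne a$ some $z\in S$ satisfies $z[a]=1$ and $z[a']=0$. A nonempty set $S$
is \textbf{everywhere flexible} iff $S+z$ is flexible for all $z\in S$.
\end{definition}

\begin{lemma}\label{dense}
\begin{itemize}
\item[(a)] Every set of density at least $2^{-r}$ has an everywhere flexible
subset. In particular, subspaces of codimension at most $r$ are flexible.
\item[(b)] Every $g:\Gamma\to\mathbb R_{\ge0}$ is a nonnegative combination
of indicators of everywhere flexible sets plus a nonnegative remainder whose
support has density less than $2^{-r}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) As long as one of the four patterns is missing on two unfixed
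coordinates, fix these coordinates to their most frequent pattern. The
density within the current subcube grows by a factor of at least $4/3$.
Hence we fix at most $2r/\log_2(4/3)\le d$ coordinates. The remaining set is
constant on these and shows all patterns on any two others, so it is
everywhere flexible.

(b) As long as the support has density at least $2^{-r}$, apply (a) to it
and subtract the largest possible multiple of the resulting indicator. The
support shrinks in each step.
\end{proof}

Set $Y=\lceil7d\log_2b\rceil\le b$ and $R=Y+b+d^2\le3b$. A sequence in
$\Gamma^R$ begins with $Y$ \emph{selector} vectors $x_1,\dots,x_Y$. Then
$d^2$ phases follow. Phase $p$ consists of $4d$ \emph{sweep} vectors and one
\emph{closing} vector $y_p$. We number the sweep vectors consecutively as
$z_1,\dots,z_b$.

A \emph{member} is a pair $(a,j)$ with $1\le a\le b$ and $1\le j\le Y$. It
owns a permutation $\pi=\pi_{a,j}$ of $\{1,\dots,b\}$ and accepts the
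sequence iff
\begin{itemize}
\item[(1)] $x_j[a]=1$ and $x_i[a]=0$ for all $i\ne j$,
\item[(2)] $z_t[a]=0$ for all $t$ and $y_p[a]=1$ for all $p$,
\item[(3)] each phase $p$ has at most one \emph{exception}, i.e., an index
$t$ with $\pi(t)\ne a$ and $z_t[\pi(t)]=0$, and this exception satisfies
$y_p[\pi(t)]=0$.
\end{itemize}
Let $U$ be the set of sequences accepted by some member. Clearly the zero
sequence is not in $U$.

\begin{lemma}\label{robust}
No sequence is accepted by two members. The permutations can be chosen such
that $U$ intersects $S_1\times\dots\times S_R$ for all flexible sets
$S_1,\dots,S_R$.
\end{lemma}

\begin{proof}
Assume that $(a,j)$ and $(a',j')$ accept. If $a=a'$, then $j=j'$ by (1).
Otherwise let $\pi_{a,j}(t)=a'$ and let $p$ be the phase of $t$. Condition
(2) for $(a',j')$ gives $z_t[a']=0$ and $y_p[a']=1$, contradicting condition
(3) for $(a,j)$.

Now choose the permutations independently at random, and fix $d$ blocked
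coordinates for each of the $R$ vectors. Call $(a,j)$ \emph{eligible} if $a$
is blocked neither for $x_j$ nor for any closing vector. There are at least
$(b-d-d^3)Y\ge bY/2$ eligible members. A member \emph{fails} if some phase
has two indices $t$ such that $\pi(t)$ is blocked for $z_t$. This has
probability at most
$$d^2\binom{4d}2\frac{d^2}{b(b-1)}\le\frac12 .$$
Thus all eligible members fail with probability at most $2^{-bY/2}$. There
are at most $b^{3db}<2^{bY/2}$ choices of the blocked coordinates. Hence we
can fix permutations such that every choice leaves an eligible member which
does not fail.

Given flexible sets, take such a member $(a,j)$ and select vectors from the
sets as follows. Choose $x_j$ with $x_j[a]=1$ and let the other selector
vectors be zero. If $\pi(t)=a$ or $\pi(t)$ is blocked, set $z_t=0$.
Otherwise choose $z_t$ with $z_t[\pi(t)]=1$ and $z_t[a]=0$. Finally choose
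$y_p$ with $y_p[a]=1$, and with $y_p[\pi(t)]=0$ if phase $p$ has an
exception $t$. Then $(a,j)$ accepts.
\end{proof}

We fix these permutations. An NFA checks $R$ rounds by guessing a member. It
stores the member, the number of the round, the exception of the current
phase and two coordinates of the running sum. This takes
$O(bYRd)=O(r^8\log r)$ states and is unambiguous by Lemma~\ref{robust}.
Repeating the check recognizes good blocks unambiguously. The NFA for
$L_{r,k}$ checks exactly $k$ blocks of its choice, and so it has $\binom mk$
accepting computations on an input with $m$ good blocks. This proves the
upper bound of Theorem~\ref{main}.

\section{From Grammars to Products}\label{products}

\begin{definition}
Let $0<\delta\le1$. A function $g:\Gamma\to\mathbb R_{\ge0}$ is
\textbf{$\delta$-rich} iff $\{z:g(z)\ge\delta g(0)\}$ is flexible. A
\textbf{$\delta$-rich product} is a function $g_1(z_1)\cdots g_m(z_m)$ with
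$\delta$-rich factors.
\end{definition}

For a signed measure $\mu$ we write $\mu(g)=\sum_z\mu(z)g(z)$. Let $\alpha$
be the uniform distribution on $U$ and let $\zeta$ be the point mass at the
zero sequence in $\Gamma^R$. Lemma~\ref{robust} implies
\begin{equation}\label{dom}
\zeta(g)\le |U|\,\delta^{-R}\,\alpha(g)
\qquad\mbox{for every $\delta$-rich product $g$ on $\Gamma^R$.}
\end{equation}

\begin{lemma}\label{leaves}
Let $G$ be in Chomsky normal form with at most $2^r$ nonterminals. There is
a vector $x\in\Gamma$ with the following property. Encode a value $z$ by the
three-letter round $(x+z)\,x\,\$$, and fix the number of blocks and of
rounds per block. Then $\ambig_G$, as a function of the values, is a sum of
$1$-rich products.
\end{lemma}

\begin{proof}
For a nonterminal $A$ let $\Gamma_A$ be the set of vectors $y$ with a rule
$A\to y$. Apply Lemma~\ref{dense}(b) to the indicators of these sets and
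choose $x$ outside the supports of all remainders. If $x\in\Gamma_A$, then
$x$ lies in an everywhere flexible subset of $\Gamma_A$, and so $\Gamma_A+x$
is flexible. If $x\notin\Gamma_A$, then $0\notin\Gamma_A+x$. In both cases
the indicator of $\Gamma_A+x$ is $1$-rich.

Erase the first letter of every round from a parse tree, keeping the
nonterminals $A_1,\dots,A_m$ directly above these letters. The resulting
skeleton can be completed for the values $z_1,\dots,z_m$ iff
$z_i\in\Gamma_{A_i}+x$ for all $i$, and the completion is unique. Now sum
over all skeletons.
\end{proof}

\section{A Hierarchy for Grammars}\label{hierarchy}

Let $E_j$ be $j!$ times the $j$th elementary symmetric polynomial in $T$
variables. We first show that $E_q$ cannot be very negative if $q$ is even.

\begin{lemma}\label{sym}
If $q\le T$ is even and $\gamma\in[-1,1]^T$, then
$E_q(\gamma)\ge-(3\sqrt{qT})^q$.
\end{lemma}

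\begin{proof}
Since $E_q$ is multilinear and even, we may assume $\gamma\in\{-1,1\}^T$ and
$E_1\ge0$. We then have the Krawtchouk recurrence
$E_{j+1}=E_1E_j-j(T-j+1)E_{j-1}$. Set $a=\sqrt{qT}$, so that
$0\le j(T-j+1)\le a^2$ for $j\le q$. If $E_1\ge2a$, induction gives
$E_{j+1}\ge aE_j>0$. Otherwise induction gives $|E_j|\le(3a)^j$.
\end{proof}

\begin{lemma}\label{measure}
Fix $r$. For every even $q\ge4$ there are $T=\Theta(q^3)$ and a signed
measure $\omega$ on $(\Gamma^R)^T$ such that
\begin{itemize}
\item[(a)] $\omega$ has total mass $2^{-q}$ and total variation $O(1)$,
\item[(b)] $\omega$ is nonnegative on $U^T$ and $\omega(U^T)\ge1/2$,
\item[(c)] $\omega(g)\ge0$ for every $1$-rich product $g$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $m_1,\dots,m_q$ be the numbers $2$ and $1^2,2^2,\dots,(q-1)^2$. Set
$$c_j=-\prod_{i\ne j}\frac{m_i}{m_i-m_j}.$$
If $m_j=h^2$, then
$$|c_j|=\frac2{|h^2-2|}\cdot\frac{2\,(q-1)!^2}{(q-1-h)!\,(q-1+h)!}
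\le\frac4{|h^2-2|}.$$
If $m_j=2$, then $|c_j|\le\prod_{h\ge2}h^2/(h^2-2)<\infty$. Hence
$\sum_j|c_j|\le\Lambda$ for an absolute constant $\Lambda\ge1$.

Set $p_j=m_j\ln(2\Lambda)/T$. We will choose $T$ so large that all
$p_j\le1/2$. The Hermite--Genocchi formula for the divided difference at
$0,p_1,\dots,p_q$ provides a random variable $\xi\in[0,1/2]$ such that every
polynomial $Q$ satisfies
\begin{equation}\label{hg}
Q(0)+\sum_jc_jQ(p_j)=\frac{p_1\cdots p_q}{q!}\;\mathbb E\,Q^{(q)}(\xi).
\end{equation}
Let $\beta_p=((1-p)\alpha+p\zeta)^{\otimes T}$ and define
$$\omega=\beta_0+\sum_jc_j\beta_{p_j}+2^{-q}\,\mathbb E\,\beta_\xi .$$
Part (a) follows from (\ref{hg}) with $Q=1$. On $U^T$ the measure $\omega$
is a multiple of $\alpha^{\otimes T}$, with a coefficient of at least
$1-\sum_j|c_j|(1-p_j)^T\ge1/2$. This is (b).

For (c) write $g=g_1\otimes\dots\otimes g_T$ with $1$-rich products $g_i$ on
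$\Gamma^R$, and set $C=|U|$. If some $\alpha(g_i)$ vanishes, then
$\omega(g)=0$ by (\ref{dom}). Otherwise normalize to $\alpha(g_i)=1$. Then
$a_i=\zeta(g_i)\in[0,C]$ and
$$Q(p):=\beta_p(g)=\prod_i\bigl(1+p(a_i-1)\bigr).$$
For $0\le p\le1/2$ we have $Q^{(q)}(p)=Q(p)E_q(\gamma)$, where
$\gamma_i=(a_i-1)/(1+p(a_i-1))\in[-2C,2C]$. Since $m_1\cdots m_q\le q!^2$,
Lemma~\ref{sym} shows that the right-hand side of (\ref{hg}) is at least
$$-\Bigl(6C\ln(2\Lambda)\,q^{3/2}/\sqrt T\Bigr)^q\,\mathbb E\,Q(\xi).$$
This is at least $-2^{-q}\,\mathbb E\,Q(\xi)$ for
$T=\lceil12C\ln(2\Lambda)\rceil^2q^3$, and (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Set $M=2^q$ and consider inputs with $M$ blocks of $RT$ rounds, encoded as
in Lemma~\ref{leaves}. Let $F$ be the number of parse trees as a function of
the values. Split $\omega=\omega_+-\omega_-$ into its positive and negative
part. By (a) and (b), the mass of $\omega_-$ lies between $1/4$ and $O(1)$.
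Rescale $\omega$ so that this mass is $1$. Then $\omega_+$ has mass at most
$1+4/M$, and $\omega(U^T)=\Omega(1)$.

Expand $\omega_+^{\otimes M}(F)=(\omega_-+\omega)^{\otimes M}(F)$ into $2^M$
terms. Each term is nonnegative by Lemma~\ref{leaves} and (c). Consider a
term with exactly $k$ factors $\omega$. Since $\omega_-$ vanishes on good
blocks, $F$ vanishes unless these $k$ blocks are all good. In that case
$F\ge1$ and $\omega\ge0$. Therefore
$$e^4\cdot\max F\;\ge\;\omega_+^{\otimes M}(F)\;\ge\;
\binom Mk\omega(U^T)^k=\Omega(M^k).$$
The inputs have length $M(3RT+1)=\Theta(M\log^3M)$. Since $M$ ranges over
all large powers of $4$, the theorem follows.
\end{proof}

\section{From Large to Small Alphabets}\label{small}

Let $\Delta$ consist of the $b$ unit vectors and the \emph{separators}
$0,\$,\#$, where $0$ is the zero vector. Encode $\Delta$ by binary strings
of length $\lceil\log_2(b+3)\rceil$ and let unused strings decode to $0$.
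The language of Theorem~\ref{binary} consists of all binary strings which
decode to a string in $L_{r,k}\cap\Delta^*$. A state of our NFA
distinguishes only $\$$, $\#$ and two unit vectors from the other letters.
Hence deterministic decoding increases its size by a factor of $O(\log r)$,
and the upper bound follows.

Given a grammar for the binary language, apply the triple construction with
the deterministic decoder, restricted to proper code words. Then pass to
Chomsky normal form. The new size is polynomial in the old size and $b$, and
no string has more parse trees than its encoding had. So let $G$ be a
grammar for $L_{r,k}\cap\Delta^*$ in Chomsky normal form with $s$
nonterminals and ambiguity $O(n^{k-\varepsilon})$. Set
$$q=\lceil9k/\varepsilon\rceil,\qquad J=20kq,\qquad \kappa=2b^2,\qquad
p_0=(11\kappa)^{-6}/2 .$$
In Section~\ref{exchange} we define a number $\sigma=\poly(r,q)$ which does
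not depend on $G$. It suffices to derive a contradiction from the assumption
\begin{equation}\label{ass}
9\sigma^2(3s+1)^3\,2^{-r/2}\le p_0 .
\end{equation}
From now on $T$ tends to infinity, and asymptotic constants may depend on
$G,r,k,\varepsilon$.

\paragraph{Random encodings.}
A \emph{unit word} $u$ is a string of unit vectors, and $\val(u)$ is their
sum. A \emph{stage} is a random unit word which equals $u$ with probability
$T^{-7}\lambda^{|u|}$, where $\lambda=(1-T^{-7})/b$. A \emph{free round}
consists of $J$ independent stages, separated by $0$ and followed by $\$$.
Let $\rho(z)$ be the probability that it has value $z$. The nontrivial
Fourier coefficients of the value of a stage tend to zero, and hence
$\rho(z)\to2^{-b}$.

We encode a vector $z$ as follows. With probability $1/T$ we output a free
round and call it \emph{noisy}. Otherwise we output a free round conditioned
on the value $z$. A sequence of vectors is encoded by a block, which
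consists of their independent encodings, one further stage and $\#$. One
more stage follows the last block of the input. We call these further stages
\emph{tails} and regard them as noisy. For large $T$ we have:
\begin{itemize}
\item[(N1)] Given the encoded vectors, the rounds are independent, and each
has density at most $2^{b+1}$ with respect to a free round.
\item[(N2)] Given the encoded vectors \emph{and the input string}, the
rounds are noisy independently, each with probability $\Omega(1/T)$.
\end{itemize}

\paragraph{The signed measure.}
We replace the measure of Lemma~\ref{measure} by one which can be generated
with little memory. Let $\delta$ be the constant of Lemma~\ref{key} below;
it depends only on $G$ and $r$. Set $\hat\alpha=\alpha^{\otimes J}$,
$\hat\zeta=\zeta^{\otimes J}$ and $C=(|U|\delta^{-R})^J$. Obtain
$\psi_{m,i,j}$ from $\hat\alpha^{\otimes m}$ by replacing the factors $i$
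and $j$ with $\hat\alpha-\hat\zeta$. Define
$$\psi_m=C^2m\,\hat\alpha^{\otimes m}+\sum_{i\ne j}\psi_{m,i,j},\qquad
\psi=\sum_{m\ge1}(1-1/T)^m\psi_m .$$
Each $\psi_m$ is nonnegative on $\delta$-rich products. Indeed, after
normalizing as in Lemma~\ref{measure}, inequality (\ref{dom}) shows that its
value is
$$C^2m+\Bigl(\sum_i(1-a_i)\Bigr)^2-\sum_i(1-a_i)^2
\qquad\mbox{with } a_i\in[0,C].$$
The total mass of $\psi$ is $\Theta(T^2)$. Its total variation and the mass
of its terms without $\hat\zeta$ are $\Theta(T^3)$.

Let $\omega=\omega_+-\omega_-$ be the $q$-fold concatenation of $\psi$. Here
$\omega_+$ and $\omega_-$ collect the terms with an even and an odd number
of factors $\hat\zeta$. Rescale $\omega$ so that $\omega_-$ has mass $1$.
Then $\omega_+$ has mass $1+1/M$ with $M=\Theta(T^q)$.

Through the encoding we view these measures as measures on blocks. Good
blocks have mass $\Omega(1)$ under $\omega_+$, since $O(T)$ rounds are free
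of noise with constant probability. They have mass $O(T^{-J})$ under
$\omega_-$, since each of the $J$ zero sequences of a factor $\hat\zeta$
needs a noisy round.

For $t\in[0,1]$ let $\nu_t=\omega_-+t\omega\ge0$, and set $\theta=1-2/M$. A
\emph{stretch} is a sequence of any number of blocks, each weighted by
$\theta\nu_t$. Stretches have total weight $\Theta(M)$. Let $\phi(t)$ be the
weighted sum of $\ambig_G$ over all inputs which consist of one stretch and
the final tail. As $G$ has polynomial ambiguity, we may differentiate term
by term. Thus
$$\Phi_j(t)=\phi^{(j)}(t)/j!$$
is the weighted sum of $\ambig_G$ over inputs in which $j+1$ stretches are
separated by $j$ \emph{probe blocks}, each weighted by $\theta\omega$.

Let $j\le k+1$. In absolute value these inputs have total weight
$O(M^{k+2})$. After normalization the $i$th moment of their length is
$O(T^{i(q+8)})$. Call an event \emph{negligible} if it has probability
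$O(T^{q+2-J})$. By the Cauchy--Schwarz inequality, a negligible event
contributes at most
$$O\bigl(T^{q(k+2)+k(q+8)+(q+2-J)/2}\bigr)=o(1)$$
to $\Phi_j(t)$. The same holds if the probe blocks encode fixed sequences
with at most $T^2$ vectors.

\begin{lemma}\label{key}
Assume (\ref{ass}). Fix $t$ and the number of rounds in each of $k+1$ probe
blocks, with $m\le T^2$ rounds altogether. Let $f(z_1,\dots,z_m)$ be the
weighted sum of $\ambig_G$, where the probe blocks are random encodings of
$z_1,\dots,z_m$. Then $f$ differs uniformly by $o(1)$ from a sum of
$\delta$-rich products, where $\delta>0$ depends only on $G$ and $r$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{binary}]
Probe blocks with more than $T^2$ rounds altogether are negligible, and
$\omega$ has bounded total variation. Hence Lemma~\ref{key} gives
$\Phi_{k+1}(t)\ge-o(1)$, uniformly in $t$.

At $t=0$ the event that some block drawn from $\omega_-$ is good is
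negligible. Outside this event an accepted input needs $k$ probe blocks
drawn from $\omega_+$. Therefore $\Phi_j(0)=o(1)$ for $j<k$, and the
negative terms of $\Phi_k(0)$ add up to $o(1)$. Its positive terms with $k$
good probe blocks contribute $\Omega(M^{k+1})$. By Taylor's theorem there is
$t\in[0,1]$ with
$$\phi(1)=\sum_{j\le k}\Phi_j(0)+\Phi_{k+1}(t)=\Omega(M^{k+1}).$$
But the ambiguity of $G$ yields
$\phi(1)=O(M\cdot T^{(q+8)(k-\varepsilon)})$. This is $o(M^{k+1})$ by the
choice of $q$, a contradiction.
\end{proof}

\section{The Exchange Argument}\label{exchange}

It remains to prove Lemma~\ref{key}. We begin with two properties of random
unit words. By Fourier inversion, a sum of at least $b^2$ independent
uniform unit vectors takes any given value with probability at most
\begin{equation}\label{flat}
2^{-b}\bigl(2+2^b(1-2/b)^{b^2}\bigr)\le3\cdot2^{-b}.
\end{equation}

Consider an ordered binary tree with $m$ leaves. Repeatedly choose a lowest
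node which has at least $\kappa$ remaining leaves below it, and remove these
leaves. Each removed set has fewer than $2\kappa$ elements. Its \emph{root}
is the chosen node, and its \emph{holes} are the highest previously chosen
nodes below the root. A removed set with at most two holes is a
\emph{cluster}. Every chosen node is a hole at most once, so there are at
least $m/(3\kappa)-1$ clusters.

\begin{lemma}\label{count}
Let $m$ positions carry independent uniform unit vectors. Suppose that any
set of at least $\kappa$ positions is \emph{suspicious} with probability at
most $p_0$, depending only on its own letters. Then, with probability at
least $1-2^{-m/(6\kappa)}$, every binary tree on these positions has fewer
than $m/(6\kappa)$ suspicious clusters.
\end{lemma}

\begin{proof}
Let $j=\lceil m/(6\kappa)\rceil$. Any $j$ clusters of a tree consist of at
most $3j$ disjoint intervals, grouped by a noncrossing partition. There are
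at most $(2e\kappa)^{6j}$ choices for the intervals and at most $4^{3j}$ for
the partition. Disjoint sets are suspicious independently, and
$(4e\kappa)^{6j}p_0^j\le2^{-j}$.
\end{proof}

A derivation $A\Rightarrow^*uBv$ is \emph{plain} if $u$ and $v$ are unit
words. Its \emph{pair} is $(\val(u),\val(v))$. Two nonterminals belong to
the same \emph{component} if plain derivations connect them in both
directions. The pairs of plain derivations from $A$ to $A$ form a subspace
$H\subseteq\Gamma^2$ which depends only on the component of $A$. Set
$$H^L=\{h:(h,0)\in H\},\qquad H^R=\{h:(0,h)\in H\}.$$
The component is \emph{left-wide} if $H^L$ has codimension at most $r$.
Right-wide components are defined symmetrically.

\begin{lemma}\label{narrow}
Let $u,v$ be independent uniform unit words of given lengths with
$|u|\ge6\kappa$. If a component is not left-wide, then it contains $A,B$
with $A\Rightarrow^*uBv$ with probability at most
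$s\cdot2^{-|u|/(6\kappa)}$.
\end{lemma}

\begin{proof}
Fix $B$. A node of such a derivation lies on the path to $B$, to its left or
to its right; call this its role. Assign to the node the pair of values of
the letters of $u$ and of $v$ below it.

Modulo $H$, this pair depends only on the label and the role of the node. On
the path this holds because two plain derivations from the same nonterminal
of the component to $B$ can be closed to loops by the same derivation back.
Off the path, replacing the yield of the node by another unit word derived
from its label gives another plain derivation from $A$ to $B$, and so the
change belongs to $H$. Consequently the pairs of all clusters lie in a fixed
union of at most $(3s+1)^3$ cosets of $H$.

Assume first that $H^R$ has codimension greater than $r/2$, and consider the
binary tree induced on the letters of $uv$. A set of at least $\kappa$
positions has $b^2$ positions on one side. By (\ref{flat}) its pair lies in
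a given coset with probability at most $3\cdot2^{-r/2}$.

Otherwise the projection of $H$ to the first coordinate has dimension
$$\dim H-\dim H^R\le\dim H^L+b-(b-r/2)<b-r/2 .$$
We then get the same bound for cosets of this projection and the tree
induced on $u$ alone.

In both cases call a set suspicious if it falls into one of the cosets. All
clusters are suspicious, and Lemma~\ref{count} applies by (\ref{ass}).
\end{proof}

\paragraph{States.}
Next we use that stretches are generated with little memory. The terms of
$\psi_m$ are sums over one or two distinguished factors. The set $U$ is a
disjoint union of subcubes, one for each member and each choice of
exceptions. We attach to each stage of a stretch a \emph{state} which
records
\begin{itemize}
\item[-] the current copy of $\psi$, whether its term has one or two
distinguished factors, how many of them have been met, and the parity of the
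number of factors $\hat\zeta$ in the block so far,
\item[-] whether the current factor is $\hat\alpha$ or $\hat\zeta$, and the
numbers of the round and the stage within this factor,
\item[-] the current member and the exception of the current phase,
\item[-] whether the round is noisy, and whether the stage is the tail of a
block or the final tail.
\end{itemize}
We count the final tail as part of the last stretch. Let
$\sigma=\poly(r,q)$ be the number of states.

Sum over the encoded vectors which are compatible with the states. The
weight of a stretch with states is then a product of a factor for its first
state, a factor $\lambda$ for each unit vector, a factor for each separator
which depends only on the separator and the adjacent states, and a factor
for each round \emph{which is not noisy}. This last factor depends only on
the state and the value of the round. Inconsistent sequences of states get
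weight zero.

\paragraph{Pieces.}
Every gap between letters, including both ends of the input, belongs to
exactly one stage. A binary node of a parse tree is a \emph{probe node} if
the gap between the yields of its children lies in a probe block.

A \emph{configuration} consists of an input with states on its stretches, a
parse tree, and a sequence of \emph{marks} above each probe node. Each mark
has one of three colors. A sequence of $j\ge0$ marks has weight $6^{-j}/2$.
These weights sum to one, so we may also regard the marks as random.

Cut the tree at all marks. We obtain \emph{pieces}, i.e., derivation trees
with holes. Two consecutive marks above the same node enclose an empty
piece. The holes of a piece divide its letters into possibly empty
\emph{segments}. We single out two kinds of pieces.
\begin{itemize}
\item[(L1)] A \emph{local piece} lies directly below a mark of color 1 and
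has at most two holes. Its segments lie in one stage of a probe round,
except that a piece with holes may have one \emph{outer} segment, namely its
first or its last one. The outer segment lies in a stretch, and it begins
and ends in noisy rounds or tails. The \emph{type} of the piece consists of
the labels of its root and holes, the side of the outer segment and the
states at both ends of that segment. Its \emph{value} is the sum of its
letters in the probe round.
\item[(L2)] A \emph{loop piece} lies directly below a mark of color 2 and is
a plain derivation $A\Rightarrow^*uAv$, where $u$ lies in a probe round and
$\val(v)=0$. We require that the component of $A$ is left-wide, and that
there is a rule $A\to XA'$ such that $X$ derives a unit word and $A'$ is in
this component. The type consists of $A$, the color and whether $v$ lies in
a probe block. The value is $\val(u)$. For color 3 we use the mirror image
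of this definition.
\end{itemize}

The weight of such a piece is the product of the factors for its unit
vectors and separators, the factors for non-noisy rounds inside its outer
segment, and $1/2$ for each of its probe nodes. Let $g_\tau(z)$ be the total
weight of all possible pieces of type $\tau$ and value $z$. Here the root of
a nonempty piece has to be a probe node. We only consider types which occur
in a configuration of positive weight, and for these $g_\tau$ is finite.

For a local type, decompose $g_\tau$ by Lemma~\ref{dense}(b). Let
$Z\subseteq\Gamma$ be the union of the supports of all remainders. There are
at most $3\sigma^2(s+1)^3$ local types. By (\ref{ass}) and (\ref{flat}), a
sum of at least $\kappa$ random unit vectors lies in $Z$ with probability at
most $p_0$.

For a loop type of color 2 and each $h\in H^L$, fix a plain loop at $A$ with
pair $(h,0)$ which begins with the rule $A\to XA'$. To get one, run through
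some loop beginning with this rule twice and then through a loop with pair
$(h,0)$. Putting the fixed loop on top of a piece is injective and
multiplies the weight by at least some $\delta_0\in(0,1]$ which depends only
on $G$ and $r$. Hence
$$g_\tau(z+h)\ge\delta_0\,g_\tau(z)\qquad\mbox{for all } h\in H^L.$$
By Lemma~\ref{dense}(a) every translate of $g_\tau$ is $\delta_0$-rich.
Color 3 is symmetric. We set $\delta=\delta_0/2$.

Call a configuration \emph{bad} if some probe round has neither a loop piece
nor a local piece with a value outside $Z$.

\begin{lemma}\label{split}
The function $f$ is a sum of $\delta$-rich products plus a nonnegative
function, which is bounded by the contribution of bad configurations to $f$.
\end{lemma}

\begin{proof}
First let all probe rounds be free, and let $g(z_1,\dots,z_m)$ be the weight
of the configurations in which they have the values $z_1,\dots,z_m$.

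Replace a local piece or a loop piece by any piece of the same type. The
result is again a configuration, and all other pieces keep their kind and
type. The weight factors outside the piece do not change, because an outer
segment has noisy ends with fixed states and because the second segment of a
loop piece has value zero.

These replacements partition the configurations into classes. Within a class
the local and loop pieces are chosen independently. The value of a probe
round is a constant plus the values of its pieces. Hence a class contributes
to $g$ a constant times a product over the probe rounds, where each factor
is a translate of the convolution of the functions $g_\tau$ in that round.

Insert the decompositions of the local functions $g_\tau$ and multiply out.
Consider a term in which every round has a loop function or the indicator of
an everywhere flexible set. Keep one such function per round and expand the
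others into point masses. We obtain a sum of $\delta_0$-rich products. In
each other term some round has only remainders. These terms are therefore
bounded pointwise by the weight of bad configurations.

Finally, $f$ arises from $g$ by applying to each variable the positive
operator
$$h(z)\mapsto\Bigl(1-\frac1T\Bigr)\frac{h(z)}{\rho(z)}+\frac1T\sum_yh(y).$$
For large $T$ it maps $\delta_0$-rich functions to $\delta$-rich functions.
\end{proof}

Lemma~\ref{key} now follows from our last lemma.

\begin{lemma}
Bad configurations contribute $o(1)$ to $f(z_1,\dots,z_m)$, uniformly in $t$
and the $z_i$.
\end{lemma}

\begin{proof}
Call the input \emph{typical} if the following holds.
\begin{itemize}
\item[(a)] Every probe round has a stage of length at least $T^6$.
\item[(b)] For every factor $I$ of a stage with $|I|\ge T$, every binary
tree on $I$ has fewer than $|I|/(6\kappa)$ clusters with a value in $Z$.
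\item[(c)] If $u,v$ are disjoint factors of stages, $|u|\ge T$ and
$A\Rightarrow^*uBv$ within a component, then this component is left-wide.
The mirror image holds as well.
\end{itemize}
By (N1), property (a) fails with probability $O(T^{2-J})$. The expected
number of pairs of factors is polynomial in $T$. So (N1) and
Lemmas~\ref{count} and~\ref{narrow} show that (b) and (c) fail with
probability $2^{-\Omega(T)}$. Hence inputs which are not typical are
negligible.

Fix a typical input, the encoded vectors, a parse tree and a probe round.
The marks and the choice of the noisy rounds remain random. We show that
with probability $1-2^{-\Omega(T)}$ this round has a loop piece or a local
piece with a value outside $Z$. This suffices, since $m$ and $f$ are
polynomially bounded in $T$.

Take a stage of length at least $T^6$ in the round. The lowest common
ancestor of its letters splits it into two parts. By symmetry assume that
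the right part $I$ has length at least $T^6/2$. By (b), the tree induced on
$I$ has $\Omega(T^6)$ clusters whose value is outside $Z$ and which do not
contain the last letter of $I$. Call them \emph{usable}, and call the path
to the last letter of $I$ the \emph{spine}.

To a usable cluster belongs the part of the parse tree between its root and
its holes. If the root is off the spine, then the letters of this part are
exactly those of the cluster. If the root is on the spine, then the part has
in addition a last segment to the right of $I$. In the first case, and in
the second case if that segment lies in a stretch, the part has at most
$2\kappa$ probe nodes. Then with probability $\Omega(1)$ the marks cut it
out as a piece below a mark of color 1. This event involves nodes of at most
three other usable clusters.

\textbf{Case 1:} At least half of the usable clusters have their root off
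the spine. Then $\Omega(T^6)$ of them become local pieces independently,
each with probability $\Omega(1)$, and we are done.

In the other cases $\Omega(T^6)$ roots lie on the spine. We consider the
right ends of their yields, and we count tails as rounds.

\textbf{Case 2:} These ends lie in at least $T^4$ different rounds. Select
one cluster for each of these rounds. Their last segments do not overlap, so
each round meets at most two of them. Discard the $O(T^2)$ clusters whose
last segment meets a probe block. Among the others, $\Omega(T^4)$ have
disjoint sets of nodes and last segments which share no round. By (N2), both
ends of such a segment are noisy with probability $\Omega(T^{-2})$. Thus
these clusters become local pieces independently with probability
$\Omega(T^{-2})$ each, and all of them fail with probability
$2^{-\Omega(T^2)}$.

\textbf{Case 3:} The ends lie in fewer than $T^4$ rounds. Then
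$\Omega(T^2)$ roots have their right ends in a single stage and their labels
in a single component. The highest and the lowest of them are connected by a
plain derivation $A\Rightarrow^*uBv$. Each of these roots except the lowest
contributes a letter to $u$, and so $|u|\ge T$. By (c) the component is
left-wide. Moreover, each of these roots except the lowest applies a rule as
required in (L2). With constant probability it carries exactly two marks,
the upper one of color 2, and these enclose an empty loop piece. The
$\Omega(T^2)$ events are independent, which completes the proof.
\end{proof}

\end{document}
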